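\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{mlemma}{\par\medskip\noindent{\bf Main Lemma.}\ \itshape}{\par\medskip}
\newcommand{\prf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\overline M}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{A rim hook rule for any number of Schubert conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The rim hook rule of Bertram, Ciocan-Fontanine and Fulton \cite{BCF} counts the rational curves in a Grassmannian that meet three general Schubert varieties, in terms of classical Littlewood--Richardson numbers. We extend the rule to any number of Schubert varieties. The case of four leads to a proof of a conjecture of Chen, Gibney, Heller, Kalashnikov, Larson and Xu on bundles of conformal blocks.

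Let $k,l\geq1$, let $n=k+l$, and let $X=Gr(l,n)$. A partition $\lambda\subset l\times k$, that is, one with at most $l$ rows and $k$ columns, indexes a Schubert variety $\Omega_\lambda$. Its class is the Schur polynomial $s_\lambda(x_1,\dots,x_l)$ in the Chern roots of the dual of the tautological subbundle. The complementary partition is $\lambda^\vee=(k-\lambda_l,\dots,k-\lambda_1)$. We write $N^\varrho_{\lambda^1,\dots,\lambda^r}$ for the coefficient of $s_\varrho$ in the product of polynomials $s_{\lambda^1}\cdots s_{\lambda^r}$.

For $s\geq2$, let $\ev_0,\dots,\ev_s:\M_{0,s+1}(X,d)\to X$ be the evaluation maps on the space of stable maps of degree $d$. For cohomology classes $f_i$, put
\begin{equation}\label{bracket}
\langle f_1,\dots,f_s\rangle=\sum_{d\geq0}q^d\,\ev_{0*}(\ev_1^*f_1\cdots\ev_s^*f_s).
\end{equation}
Thus $\langle f,g\rangle$ is the small quantum product, and the higher brackets are the Taylor coefficients of the big quantum product. In the Schubert basis,
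$$
\langle s_{\lambda^1},\dots,s_{\lambda^s}\rangle=\sum q^d\,I_d(\lambda^1,\dots,\lambda^s,\nu^\vee)\,s_\nu,
$$
where $d$ and $\nu\subset l\times k$ satisfy
\begin{equation}\label{dim}
|\nu|+dn=|\lambda^1|+\dots+|\lambda^s|-(s-2).
\end{equation}
The Gromov--Witten invariant $I_d$ is the number of $(s+1)$-pointed rational curves of degree $d$ whose marked points lie on general translates of the given Schubert varieties \cite{FP}. The marked points are free to move on the curve, so for $s\geq3$ the bracket is not an iterated small quantum product.

The {\em height} $\hgt(R)$ of a rim hook $R$ is its number of rows. With rows and columns interchanged, the theorem of \cite{BCF} reads
\begin{equation}\label{bcf}
I_d(\lambda,\mu,\nu^\vee)=\sum_\varrho(-1)^{\sum(l-\hgt(R_i))}N^\varrho_{\lambda,\mu}.
\end{equation}
Here $\varrho$ has at most $l$ rows and is obtained by adding $d$ rim $n$-hooks $R_1,\dots,R_d$ to $\nu$. Much more is now known about three conditions. These invariants are classical intersection numbers on two-step flag varieties \cite{BKT}, they are counted by puzzles \cite{BKPT}, and (\ref{bcf}) has an equivariant form \cite{BMT}.

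With more conditions, the invariants are determined by the abelian/nonabelian correspondence \cite{BCK,CKS,KS}, by the big $I$-function \cite{CK}, and by Teleman's reconstruction theorem \cite{T2}. These methods pass through invariants of auxiliary spaces, hypergeometric series, or $R$-matrices. We know of no earlier formula of the type (\ref{bcf}) for them.

The new ingredient is the use of rim hooks with {\em more} than $n$ boxes. A hook with $n+e$ boxes is given a sign, a binomial coefficient, and a factor $qz^e$, where $z$ is a new variable. Removing such hooks defines a linear map $\Phi=\Phi_0+z\Phi_1+z^2\Phi_2+\cdots$ from symmetric polynomials to combinations of Schubert classes. Formula (\ref{bcf}) says that $\langle f,g\rangle=\Phi_0(fg)$. The next case of our rule is
\begin{equation}\label{four}
\langle f,g,h\rangle=\Phi_1(fgh)-\Phi_0\bigl(\Phi_1(fg)\,h+\Phi_1(fh)\,g+\Phi_1(gh)\,f\bigr).
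\end{equation}
The general case is Theorem \ref{main}, which holds for all $l,k,d,s$ and in torus-equivariant cohomology. It writes each $I_d$ as a finite sum of products of classical Littlewood--Richardson numbers with explicit integer weights (Corollary \ref{trees}). Like (\ref{bcf}), the rule has signs. We have not found a sign-free rule for more than three conditions in arbitrary degree.

Section 4 concerns the conjecture of \cite{CGHKLX}. It states that the divisors on $\M_{0,r}$ defined by lines in $X$ are the first Chern classes of the bundles of $\mathfrak{sl}_{l+1}$-coinvariants at the critical level. In \cite{CGHKLX} it is reduced to $r=4$, and it is proved under a condition on the first columns of the partitions. We prove it in full by comparing (\ref{four}) with a similar formula for the degrees of these bundles.

The method of proof in Section 3 is not new. It is Barannikov's construction of flat coordinates \cite{Ba}, in the recursive form of Li, Li and Saito \cite{LLS}, and it parallels the Birkhoff factorization of the big $I$-function in \cite{CK}. The passage from projective space to $X$ by an exterior power comes from \cite{BCK,KS}, and the uniqueness argument is a version of the reconstruction theorem of \cite{KM}. What we add is an integral form of the construction on Young diagrams, and its consequences. No mirror theorem is used.

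\section{The rim hook algorithm}

Let $A=\Z[t_1,\dots,t_n,q]$, $P(x)=(x-t_1)\cdots(x-t_n)$, and $\bar q=(-1)^{l-1}q$. On $A[z][x_1,\dots,x_l]$, let $T_i$ be the substitution $x_i\mapsto x_i+z$, and put
$$
K_i=P(x_i)-\bar q\,T_i .
$$
The operator $K_i$ is linear over the other variables and sends $x_i^j$ to a monic polynomial of degree $n+j$ in $x_i$. So every polynomial is uniquely the sum of an element of the image of $K_i$ and a remainder of degree less than $n$ in $x_i$. Let $\phi_i$ be the map taking this remainder. The projections $\phi_i$ commute. Their product $\phi$ commutes with permutations of the $x_i$, and
\begin{equation}\label{ker}
\ker\phi=\mathrm{im}\,K_1+\dots+\mathrm{im}\,K_l .
\end{equation}

Let $\Lambda$ be the ring of symmetric polynomials in $x_1,\dots,x_l$ over $A$. Let $H\subset\Lambda$ be the $A$-span of the $s_\lambda$ with $\lambda\subset l\times k$. With $\Delta=\prod_{i<j}(x_i-x_j)$, the alternating polynomials of degree less than $n$ in each variable are the elements of $\Delta H[z]$. Hence
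$$
\Phi(f)=\Delta^{-1}\phi(\Delta f)
$$
defines an $A[z]$-linear projection $\Phi:\Lambda[z]\to H[z]$. For $f\in\Lambda$, let $\Phi_e(f)$ be the coefficient of $z^e$ in $\Phi(f)$.

Regard the $t_j$ as the weights of the diagonal torus $T$ on $(\mathbf C^n)^*$, and the $x_i$ as equivariant Chern roots. This identifies the module $H$ with $H_T^*(X)[q]$, and (\ref{bracket}) defines $A$-multilinear brackets on $H$. Ordinary cohomology is recovered at $t=0$. Let $D$ be quantum multiplication by the divisor, $Df=\langle s_1,f\rangle$, extended linearly in $z$.

\begin{mlemma}
{\rm(A)} Let $t=0$, and let $\varrho$ have at most $l$ rows, with $\varrho_1>k$. Then
$$
\Phi(s_\varrho)=q\sum_R(-1)^{l-\hgt(R)}\binom{\varrho_1-k-1}{e(R)}\,z^{e(R)}\,\Phi(s_{\varrho\setminus R}).
$$
The sum is over the rim hooks $R$ of $\varrho$ that contain the last box of the first row and have $n+e(R)$ boxes, with $e(R)\geq0$.

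{\rm(B)} For arbitrary $t$ and all $f\in\Lambda[z]$,
$$
\Phi\bigl((s_1+zq\partial_q)f\bigr)=(D+zq\partial_q)\,\Phi(f).
$$
\end{mlemma}

\prf The polynomial $\Delta s_\varrho$ is the alternant with exponents $b_i=\varrho_i+l-i$. Write $b_1=n+j$, so that $j=\varrho_1-k-1$. Since $\phi K_1=0$,
$$
\phi(x_1^{b_1}x_2^{b_2}\cdots x_l^{b_l})=\bar q\sum_{e=0}^j\binom je z^e\,\phi(x_1^{j-e}x_2^{b_2}\cdots x_l^{b_l}).
$$
Antisymmetrize this identity. A term disappears if $j-e$ is one of $b_2,\dots,b_l$. Otherwise, replacing $b_1$ by $j-e$ removes a rim $(n+e)$-hook $R$ containing the last box of the first row, and sorting the exponents takes $\hgt(R)-1$ transpositions. Every such hook arises once (\cite{M}, I.1, Example 8, and I.3, Example 11). This proves (A).

For (B), we first check that $\Phi(s_1f)=Df$ when $f\in H$. Put $(x|t)^b=(x-t_1)\cdots(x-t_b)$. The equivariant Schubert classes, for a suitable $T$-fixed flag, are the factorial Schur polynomials
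$$
\sigma_\lambda=\Delta^{-1}\det\bigl((x_j|t)^{\lambda_i+l-i}\bigr)_{1\le i,j\le l},
$$
and they form a basis of $H$ \cite{KT}. The equivariant quantum Chevalley formula \cite{Mi} is
$$
D\sigma_\lambda=\sum_\mu\sigma_\mu+\Bigl(\sum_{i=1}^l t_{\lambda_i+l-i+1}\Bigr)\sigma_\lambda+q\,\sigma_{(\lambda_2-1,\dots,\lambda_l-1,0)} .
$$
Here $\mu\subset l\times k$ is obtained by adding one box to $\lambda$, and the last term is present only if $\lambda_1=k$ and $\lambda_l>0$. The same expansion holds for $\Phi(s_1\sigma_\lambda)$, because
$$
x\,(x|t)^b=(x|t)^{b+1}+t_{b+1}(x|t)^b\qquad\hbox{and}\qquad\phi_i\bigl((x_i|t)^n\bigr)=\bar q .
$$

Now let $\nabla=s_1+zq\partial_q$. We have $\nabla(qT_ig)=q(s_1+z+zq\partial_q)T_ig=qT_i\nabla g$. So $\nabla$ commutes with each $K_i$, and it preserves $\ker\phi$ by (\ref{ker}). It also commutes with multiplication by $\Delta$. Therefore $\Phi\nabla f=\Phi\nabla\Phi f=(D+zq\partial_q)\Phi f$.\qed

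We can now state the algorithm. For a Laurent polynomial $U$ in $z$, let $[U]_+$ be the sum of its terms of degree $\geq0$ in $z$. Given $f_1,\dots,f_s\in H$, define $f_B\in H[z]$ for the nonempty subsets $B\subset\{1,\dots,s\}$ as follows. Put $f_{\{i\}}=f_i$, and for $|B|\geq2$ put
\begin{equation}\label{rec}
U_B=\sum_{\{B_1,\dots,B_r\}}z^{1-r}\,\Phi(f_{B_1}\cdots f_{B_r}),\qquad f_B=-[U_B]_+ .
\end{equation}
The sum is over the unordered partitions of the set $B$ into $r\geq2$ nonempty blocks. The products are ordinary products of polynomials.

\begin{theorem}\label{main}
For all $s\geq2$ and $f_1,\dots,f_s\in H$, the equivariant bracket $\langle f_1,\dots,f_s\rangle$ is the coefficient of $z^{-1}$ in $U_{\{1,\dots,s\}}$.
\end{theorem}

The proof is given in Section 3. For $s=2$ and $t=0$ the theorem is (\ref{bcf}), and for $s=3$ it is (\ref{four}). For the rest of this section let $t=0$.

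The recursion can be unfolded into a closed formula. Call $e(R)$ the {\em excess} of a hook $R$ as in (A), and give $R$ the weight
$$
w(R)=(-1)^{l-\hgt(R)}\binom{\varrho_1-k-1}{e(R)},
$$
where $\varrho$ is the partition from which it is removed. A {\em reduction} of a partition is a sequence of such removals, possibly empty, that ends inside $l\times k$.

Consider rooted trees with leaves $1,\dots,s$ in which every other vertex, called a {\em node}, has at least two children. The children are unordered. Leaf $i$ carries the partition $\mu(i)=\lambda^i$. A {\em hook tree} is such a tree together with, for each node $v$, a partition $\varrho(v)$ with at most $l$ rows and a reduction of $\varrho(v)$ to some $\mu(v)\subset l\times k$. We impose one condition at each node $v$ other than the root. If $p$ leaves descend from $v$, then the hooks removed at $v$ and at its descendants must have total excess at least $p-1$.

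\begin{corollary}\label{trees}
Let $\lambda^1,\dots,\lambda^s,\nu\subset l\times k$ and $d$ satisfy {\rm(\ref{dim})}. Then
$$
I_d(\lambda^1,\dots,\lambda^s,\nu^\vee)=\sum(-1)^{\#\{\mathrm{nodes}\}-1}\prod_R w(R)\prod_v N^{\varrho(v)}_{\mu(v_1),\dots,\mu(v_r)} .
$$
The sum is over the hook trees with $d$ hooks in all and with $\mu(\mathrm{root})=\nu$. In each term $R$ runs over the hooks, $v$ runs over the nodes, and $v_1,\dots,v_r$ are the children of $v$.
\end{corollary}

\prf Expand (\ref{rec}), using the Littlewood--Richardson rule for each product and (A) for each $\Phi$. In a subtree with $p$ leaves, the factors $z^{1-r}$ multiply to $z^{1-p}$. So the truncation $[\ ]_+$ is the stated condition on the excess. Each node other than the root contributes a minus sign, and each hook contributes a factor $q$. By (\ref{dim}), a term in $q^ds_\nu$ has total excess $s-2$, so it is a term in $z^{-1}$.\qed

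\begin{example}{\rm
Take $l=1$, $k=2$, and $f_1=\dots=f_4=x^2$, the class of a point in the plane. Then
$$
\Phi(x^4)=q(x+z),\quad\Phi(x^6)=q^2+q(3x^2z+3xz^2+z^3),\quad\Phi_2(x^8)=16q^2 .
$$
So $f_B=-q$ for $|B|=2$, and $f_B=-q(3x+z)$ for $|B|=3$. The set partitions with block sizes $1111$, $211$, $22$ and $31$ give
$$
\langle x^2,x^2,x^2,x^2\rangle=(16-6+3-12)\,q^2=q^2 .
$$
This is the conic through five points.}
\end{example}

\begin{example}{\rm
Take $l=2$, $k=3$. The partition $(6,6)$ has hooks as in (A) with $5$, $6$ and $7$ boxes, and
$$
\Phi(s_{66})=q\,\Phi(s_{52}+2z\,s_{51}+z^2s_5)=q^2(s_{11}+z\,s_1+z^2).
$$
Similarly $\Phi_1(s_{99})=4q^3s_2$ and $\Phi_0(s_{43})=q\,s_2$. By (\ref{four}),
$$
\langle s_{33},s_{33},s_{33}\rangle=4q^3s_2-3q^3s_2=q^3s_2 .
$$
So one rational cubic in $Gr(2,5)$ passes through three general points and meets a general $\Omega_{(3,1)}$, and none meets a general $\Omega_{(2,2)}$ instead.}
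\end{example}

\begin{corollary}
For fixed $l$ and $s$, the numbers $I_d(\lambda^1,\dots,\lambda^s,\nu^\vee)$ can be computed in time polynomial in $\log n$.
\end{corollary}

\prf By (\ref{dim}) we have $d\leq sl$, and the total excess is $s-2$. So there are boundedly many choices for the tree, the number of hooks at each node, and the height and excess of each hook. Fix these choices; they determine the sign. Record each partition by its $l$ parts. Count the numbers $N$ by sequences of Littlewood--Richardson tableaux, each recorded by the multiplicities of the entries in its rows. Count each $\binom je$ by sequences $1\leq y_1<\dots<y_e\leq j$. All conditions on these integers are linear. The sum is therefore a signed count of lattice points in boundedly many polytopes of bounded dimension, and such counts can be done in polynomial time \cite{Bv}.\qed

\section{Associativity and the divisor equation}

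To prove Theorem \ref{main} we may extend scalars to $\Q$. Introduce a variable $\tau_\lambda$ for each $\lambda\subset l\times k$, and put $\tau=\sum\tau_\lambda s_\lambda$. For $f=\sum c_\lambda s_\lambda\in H[[\tau]]$, let $\partial_f=\sum c_\lambda\,\partial/\partial\tau_\lambda$. In this section, degrees and constant terms are taken with respect to the $\tau_\lambda$. Write
$$
H[z,z^{-1}][[\tau]]=V_+\oplus V_-,\qquad V_+=H[z][[\tau]],\quad V_-=z^{-1}H[z^{-1}][[\tau]].
$$
We extend $\phi$ and $\Phi$ linearly in $z^{-1}$ and coefficientwise in $\tau$. For $u\in V_+$ without constant term, put
$$
J=z\,\Phi(e^{u/z})=z+u+\sum_{r\geq2}\frac{z^{1-r}}{r!}\,\Phi(u^r).
$$
The part of the last sum of a given degree involves only the parts of $u$ of smaller degree. So there is a unique $u$ with $J\in z+\tau+V_-$. Fix this $u$, and write
$$
J=z+\tau+z^{-1}F+z^{-2}F_2+\cdots,\qquad F,F_2,\ldots\in H[[\tau]].
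$$
The linear part of $u$ is $\tau$, and $F$ has no terms of degree less than $2$.

Three lemmas will identify $F$ with the generating series of the brackets. Put $\Psi(f)=\Phi(e^{u/z}f)$, and let $L=\Psi\bigl(\Lambda[z][[\tau]]\bigr)$.

\begin{lemma}\label{lattice}
$L\cap V_-=0$.
\end{lemma}

\prf Let $f\in\Lambda[z]$. By (\ref{ker}) there are polynomials $g_i$ with $\Delta(f-\Phi f)=\sum K_ig_i$. Then
$$
\sum_iK_i(e^{u/z}g_i)=e^{u/z}\bigl(\Delta(f-\Phi f)-g\bigr),
$$
where
$$
g=\bar q\sum_i\bigl(e^{(T_iu-u)/z}-1\bigr)\,T_ig_i .
$$
Since $T_iu-u$ is divisible by $z$, the series $g$ has no negative powers of $z$. It also has no constant term. Its alternating part is therefore $\Delta f'$, for some $f'\in\Lambda[z][[\tau]]$ without constant term. Applying $\phi$ and taking alternating parts gives
$$
\Psi(f)=\Psi(\Phi f)+\Psi(f').
$$
Apply this to the coefficients of a power series, and repeat. The lowest degree of the remainder increases at each step, so $L=\Psi(V_+)$.

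If $0\neq h\in V_+$, the part of $\Psi(h)$ of lowest degree equals that of $h$. It is a nonzero element of $V_+$, so $\Psi(h)\notin V_-$.\qed

\begin{lemma}\label{axioms}
The series $F$ has the following properties.

{\rm(a)} $\partial_1F=\tau$, where $1=s_\emptyset$.

{\rm(b)} $\partial_{s_1}F=D\tau+q\partial_qF$.

{\rm(c)} The commutative $A[[\tau]]$-bilinear product on $H[[\tau]]$ given by $f\circ g=\partial_f\partial_gF$, for $f,g\in H$, is associative.
\end{lemma}

\prf For $f\in H[[\tau]]$, the series $\partial_fJ=f+z^{-1}\partial_fF+\cdots$ equals $\Psi(\partial_fu)$, so it lies in $L$. By Lemma \ref{lattice} it is the only element of $L$ in $f+V_-$. Thus
\begin{equation}\label{principle}
f+z^{-1}g+\cdots\in L\quad\Longrightarrow\quad g=\partial_fF,
\end{equation}
where the dots stand for lower powers of $z$.

Property (a) follows by applying (\ref{principle}) to $\Psi(1)=1+z^{-1}\tau+z^{-2}F+\cdots$. By (B) of the Main Lemma,
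$$
\Psi(s_1+q\partial_qu)=(D+zq\partial_q)\Psi(1)=s_1+z^{-1}(D\tau+q\partial_qF)+\cdots,
$$
which gives (b). Finally, for $f,g\in H$,
$$
\Psi(\partial_fu\,\partial_gu+z\,\partial_f\partial_gu)=z\,\partial_f\partial_gJ=f\circ g+z^{-1}\partial_f\partial_gF_2+\cdots,
$$
so $\partial_f\partial_gF_2=\partial_{f\circ g}F$. Differentiate this in a direction $h\in H$. With $p=\partial_f\partial_g\partial_hF$, we obtain
$$
(f\circ g)\circ h=\partial_f\partial_g\partial_hF_2-\partial_pF .
$$
The right side is symmetric in $f,g,h$, which proves (c).\qed

\begin{lemma}\label{unique}
Only one series in $H[[\tau]]$ without terms of degree less than $2$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{lemma}

\prf The restrictions of $s_1$ to the $T$-fixed points of $X$ are the sums $\sum_{i\in I}t_i$ with $|I|=l$, and these are distinct. So the vectors $D^j1$, for $0\leq j<\binom nl$, are linearly independent at $q=0$. Hence they form a basis of $H$ over the fraction field of $A$.

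Suppose that $F$ and $F'$ are two such series and that they first differ in degree $s\geq2$. Let $G$ be the part of $F-F'$ of degree $s$, and put $\delta(f,g)=\partial_f\partial_gG$. The two products agree in degrees below $s-2$ and differ by $\delta$ in degree $s-2$. By (a) and (b), $\partial_1G=\partial_{s_1}G=0$. So multiplication by $s_1$ is the same for both products through degree $s-2$, and by (b) its constant term is $D$. Comparing the identities $(s_1\circ f)\circ g=s_1\circ(f\circ g)$ for the two products in degree $s-2$ gives
$$
\delta(Df,g)=D\,\delta(f,g).
$$
Therefore $\delta(D^j1,g)=D^j\delta(1,g)=0$ for all $j$. So $\delta=0$ and $G=0$, a contradiction.\qed

We can now prove Theorem \ref{main}. The series
$$
\sum_{s\geq2}\frac1{s!}\,\langle\tau,\dots,\tau\rangle\qquad(\hbox{$s$ arguments})
$$
satisfies (a), (b) and (c). These are the fundamental class axiom, the divisor axiom and the associativity of equivariant Gromov--Witten theory \cite{KM,G}. By Lemmas \ref{axioms} and \ref{unique}, this series is $F$.

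For $B\subset\{1,\dots,s\}$, put $\partial_B=\prod_{i\in B}\partial_{f_i}$. Differentiating the definition of $J$ at $\tau=0$ gives
$$
\partial_BJ(0)=\partial_Bu(0)+\sum_{\{B_1,\dots,B_r\}}z^{1-r}\,\Phi\bigl(\partial_{B_1}u(0)\cdots\partial_{B_r}u(0)\bigr),
$$
with the same range of summation as in (\ref{rec}). For $|B|\geq2$ the left side has only negative powers of $z$. By induction on $|B|$, it follows that $\partial_Bu(0)=f_B$ and that the sum is $U_B$. So the coefficient of $z^{-1}$ in $U_{\{1,\dots,s\}}$ is $\partial_{\{1,\dots,s\}}F(0)=\langle f_1,\dots,f_s\rangle$.\qed

\section{Conformal blocks}

In this section $t=0$, $m=l+1$, and $\kappa=m+k=n+1$. A partition $\theta$ with at most $m$ rows is {\em restricted} if $\theta_1-\theta_m\leq k$. It then defines a dominant weight of $\mathfrak{sl}_m$ of level at most $k$, and $\theta^*$ denotes the dual weight. Weights $\lambda^1,\dots,\lambda^r$ of this kind determine a vector bundle $\V(\lambda^1,\dots,\lambda^r)$ of coinvariants of level $k$ on $\M_{0,r}$, dual to the bundle of conformal blocks \cite{F}. The following is the conjecture of \cite{CGHKLX}.

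\begin{theorem}\label{gwcb}
Let $r\geq4$, and let $\lambda^1,\dots,\lambda^r\subset l\times k$ satisfy $\sum|\lambda^i|=(l+1)(k+1)$. Then the push-forward of $\prod\ev_i^*s_{\lambda^i}$ from $\M_{0,r}(X,1)$ to $\M_{0,r}$ is numerically equivalent to $c_1\bigl(\V(\lambda^1,\dots,\lambda^r)\bigr)$.
\end{theorem}

We use two known facts about these bundles. Schur polynomials are now taken in $m$ variables, $b_i(\varrho)=\varrho_i+m-i$, and $[s_\theta]f$ is the coefficient of $s_\theta$ in $f$.

The first fact is the Kac--Walton formula for the rank \cite{GW,T1}. Define a linear map $\pi$ on symmetric polynomials as follows. If two of the $b_i(\varrho)$ are congruent modulo $\kappa$, put $\pi(s_\varrho)=0$. Otherwise there are a unique restricted $\theta$ with $|\theta|=|\varrho|$ and a unique permutation $w$ such that $b_i(\varrho)\equiv b_{w(i)}(\theta)$ modulo $\kappa$ for all $i$. In that case put $\pi(s_\varrho)=\sgn(w)s_\theta$. The kernel of $\pi$ is an ideal, and
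\begin{equation}\label{kw}
\mathrm{rk}\,\V(\lambda^1,\dots,\lambda^r,\theta^*)=[s_\theta]\,\pi(s_{\lambda^1}\cdots s_{\lambda^r})
\end{equation}
for restricted partitions with $|\theta|=\sum|\lambda^i|$. The rank is zero if the last weight is not of this form.

The second fact is Fakhruddin's formula for the degree on $\M_{0,4}$ \cite{F}. Put $\|b\|^2=\sum b_i^2-\frac1m(\sum b_i)^2$, and let
$$
c(\varrho)=\frac{\|b(\varrho)\|^2-\|b(\emptyset)\|^2}{2\kappa}
$$
be the conformal weight. It is unchanged by passing to the dual weight. For $\V=\V(\lambda^1,\dots,\lambda^4)$,
\begin{equation}\label{fak}
\deg\V=\mathrm{rk}\,\V\sum_{i=1}^4c(\lambda^i)-\sum_{i,j}\sum_\eta c(\eta)\;\mathrm{rk}\,\V(\lambda^i,\lambda^j,\eta^*)\;\mathrm{rk}\,\V(\eta,\lambda^p,\lambda^4).
\end{equation}
Here $i<j$, $\{i,j,p\}=\{1,2,3\}$, and $\eta$ runs over the weights of level at most $k$.

We first put (\ref{fak}) in the shape of (\ref{four}). Let $C$ be the linear operator with $Cs_\varrho=c(\varrho)s_\varrho$, and let $E=C\pi-\pi C$. Thus $E(s_\varrho)=(c(\theta)-c(\varrho))\,\pi(s_\varrho)$ when $\pi(s_\varrho)=\pm s_\theta$, and $E(s_\varrho)=0$ when $\pi(s_\varrho)=0$. The integers $c(\varrho)-c(\theta)$ are the exponents in the graded Kac--Walton formula of \cite{FLOT}.

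\begin{proposition}\label{degree}
Let $\lambda^1,\lambda^2,\lambda^3,\theta$ be restricted, with $|\theta|=\sum|\lambda^i|$, and let $f,g,h$ be $s_{\lambda^1},s_{\lambda^2},s_{\lambda^3}$. Then the degree of $\V(\lambda^1,\lambda^2,\lambda^3,\theta^*)$ is the coefficient of $s_\theta$ in
$$
E(fgh)-\pi\bigl(E(fg)\,h+E(fh)\,g+E(gh)\,f\bigr).
$$
\end{proposition}

\prf Let $\sum$ denote summation over the three cyclic permutations of $f,g,h$. By (\ref{kw}) and (\ref{fak}), the degree is the coefficient of $s_\theta$ in
\begin{equation}\label{fak2}
C\pi(fgh)+\sum\pi\bigl(C(f)\,gh\bigr)-\sum\pi\bigl(C\pi(fg)\cdot h\bigr).
\end{equation}
The operator $C$ is the conjugate, by the Vandermonde determinant, of a quadratic polynomial in the $x_i\,\partial/\partial x_i$. So it is a differential operator of order two, and $C(1)=0$. It follows that
$$
C(fgh)+\sum C(f)\,gh-\sum C(fg)\,h=0 .
$$
Apply $\pi$ to this identity and subtract the result from (\ref{fak2}). Since $\pi$ is a projection whose kernel is an ideal, we have $\pi(C(fg)\,h)=\pi(\pi C(fg)\cdot h)$, and the formula follows.\qed

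Put $d(\varrho)=\sum_i\lfloor b_i(\varrho)/\kappa\rfloor$. This number weakly increases when boxes are added, and $d(\theta)=d(\varrho)$ when $\pi(s_\varrho)=\pm s_\theta$. It is zero exactly when $\varrho\subset m\times k$, and then $\pi(s_\varrho)=s_\varrho$ and $E(s_\varrho)=0$. The restricted partitions with $d=1$ are the partitions
$$
\mu[1]=(\mu_m+k+1,\ \mu_1+1,\ \dots,\ \mu_{m-1}+1),\qquad\mu\subset m\times k,
$$
obtained by raising the smallest exponent $b_m(\mu)$ by $\kappa$.

The next lemma compares $E$ with $\Phi_1$. We apply $\Phi$ to a polynomial in $m$ variables by first setting $x_m=0$.

\begin{lemma}\label{compare}
For $\mu\subset l\times k$ and every symmetric polynomial $f$ over $\Q$,
$$
[s_{\mu[1]}]\,E(f)=[q\,s_\mu]\,\Phi_1(f).
$$
\end{lemma}

\prf Take $f=s_\varrho$. Both sides vanish unless $\varrho$ is obtained by adding a rim $\kappa$-hook $R$ to $\mu$. For the left side this follows from the definition of $\pi$, and for the right side from (A) of the Main Lemma.

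Suppose that adding $R$ raises the exponent $b$ of $\mu$ to $b+\kappa$. This becomes the largest exponent. So $R$ contains the last box of the first row, and $\varrho_1-k-1=b$. We have $\pi(s_\varrho)=(-1)^{m-\hgt(R)}s_{\mu[1]}$. Since $b_m(\mu)=0$,
$$
c(\varrho)-c(\mu[1])=\frac{(b+\kappa)^2-b^2-\kappa^2}{2\kappa}=b .
$$
The left side is therefore $(-1)^{l-\hgt(R)}\,b$. If $b=0$, then $\varrho$ has $m$ rows and the right side also vanishes. If $b>0$, then $\varrho$ has at most $l$ rows and $R$ has excess $1$. By (A), the right side is then $(-1)^{l-\hgt(R)}\binom b1$.\qed

\noindent{\it Proof of Theorem \ref{gwcb}:} By Theorem A of \cite{CGHKLX}, the statement for $r=4$ implies the statement for all $r$. So we must show that $\deg\V(\lambda^1,\dots,\lambda^4)=I_1(\lambda^1,\dots,\lambda^4)$.

Let $\nu=(\lambda^4)^\vee\subset l\times k$ and $\theta=\nu[1]$. Then $\theta$ is the complement of $\lambda^4$ in the $m\times(k+1)$ rectangle. Hence $\theta^*=\lambda^4$ and $|\theta|=|\lambda^1|+|\lambda^2|+|\lambda^3|$, so Proposition \ref{degree} applies. On the other side, $I_1(\lambda^1,\dots,\lambda^4)$ is the coefficient of $q\,s_\nu$ in (\ref{four}). The first terms of the two formulas agree by Lemma \ref{compare}. By symmetry, it remains to show that
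\begin{equation}\label{channel}
[s_\theta]\,\pi\bigl(E(fg)\,h\bigr)=[q\,s_\nu]\,\Phi_0\bigl(\Phi_1(fg)\,h\bigr).
\end{equation}

The polynomial $E(fg)$ is a combination of $s_\eta$ with $\eta$ restricted, $|\eta|=|\lambda^1|+|\lambda^2|$ and $d(\eta)\geq1$. Every partition occurring in $\pi(s_\eta h)$ has $d\geq d(\eta)$. As $d(\theta)=1$, only the partitions $\eta=\mu[1]$ contribute to the left side.

Write $h=\sum h_\gamma x^\gamma$. Multiplying the alternant of $\eta$ by $h$ shows that $[s_\theta]\pi(s_\eta h)=\sum\sgn(w)h_\gamma$, summed over the $w$ and $\gamma$ with $b_i(\eta)+\gamma_i\equiv b_{w(i)}(\theta)$ modulo $\kappa$ for all $i$. Replacing $\mu[1]$ and $\nu[1]$ by $\mu$ and $\nu$ permutes both sequences of residues by the same cycle. Since $h$ is symmetric, the sum is unchanged. As $d(\nu)=0$, we get
$$
[s_{\nu[1]}]\,\pi(s_{\mu[1]}h)=[s_\nu]\,\pi(s_\mu h)=N^\nu_{\mu,\lambda^3}.
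$$
This vanishes unless $\mu\subset\nu\subset l\times k$. By Lemma \ref{compare}, the left side of (\ref{channel}) is thus
$$
\sum_{\mu\subset l\times k}N^\nu_{\mu,\lambda^3}\;[q\,s_\mu]\,\Phi_1(fg).
$$
The right side is the same sum, because $\Phi_1(fg)$ is divisible by $q$, and modulo $q$ the map $\Phi_0$ only discards the partitions outside $l\times k$.\qed

The invariant $I_1(\lambda^1,\dots,\lambda^4)$ vanishes if some $\lambda^i$ is empty. Otherwise it is an intersection number of four Schubert classes on the variety $Fl(l-1,l+1;n)$ of lines in $X$ \cite{CGHKLX}. By \cite{BKPT}, the degree on $\M_{0,4}$ of each bundle in Theorem \ref{gwcb} therefore counts pairs of two-step puzzles.

\begin{example}{\rm
Take $l=k=2$ and the partitions $(2)$, $(2)$, $(1,1)$, $(2,1)$, so that $\nu=(1)$. In two variables $s_2s_2s_{11}=s_{51}+s_{42}+s_{33}$. Only $(4,2)$ has a rim $5$-hook, and the other terms of (\ref{four}) vanish. So $\langle s_2,s_2,s_{11}\rangle=q\,s_1$ and $I_1=1$. The corresponding $\mathfrak{sl}_3$-bundle of level $2$ has rank one, and (\ref{fak}) gives
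$$
\deg\V=\Bigl(\frac23+\frac23+\frac4{15}+\frac35\Bigr)-\Bigl(\frac23+\frac4{15}+\frac4{15}\Bigr)=1 .
$$}
\end{example}

\end{document}
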